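\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{From Gauss to Cauchy in selection-mutation equations: the sharp time scale and the transition profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an asexual population subject to quadratic selection, logistic competition, and mutations of small rate $\e$. For house of cards mutations, Calsina, Cuadrado, Desvillettes and Raoul found a Gaussian trait distribution for $1\ll t\ll\e^{-2/3}$ and a Cauchy distribution after a time of about $\e^{-4}$. We close the gap between these ranges and remove the house of cards assumption. For Lipschitz initial data that are positive at the optimal trait, the distribution at large times is Gaussian if and only if $t\ll\e^{-2}$, and Cauchy if and only if $t\gg\e^{-2}$. One explicit profile covers all times, with the optimal error $O(t^{-1/2}+\e\ln(1/\e))$. For all integrable data from which the optimal trait can be reached, we also give an approximation that is uniform in time, and we prove convergence to equilibrium at the optimal exponential rate with a prefactor independent of $\e$.
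\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models of selection, mutation and competition}

The response of a population to a sudden change of environment depends on the variety of traits that it carries. In evolutionary rescue \cite{Bell}, for example, survival may depend on rare individuals far from the former optimum. When mutations are rare, the balance between mutation and selection is reached slowly. It is then natural to ask when the equilibrium distribution becomes a good description of the population, and what should replace it before that time.

Let $I\subset\R$ be an open interval containing the optimal trait $0$, and let $f(t,x)\ge0$ be the density of individuals with trait $x\in I$. We study
\begin{equation}\label{model}
\partial_tf=\big(1-\e-x^2-\I(t)\big)f+\e Kf,\qquad f(0,\cdot)=f_0,
\end{equation}
where
\[
\I(t)=\int_If(t,y)\,dy,\qquad Kf(x)=\int_I\gamma(x,y)f(y)\,dy .
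\]
Here $\e$ is the probability of a mutation at birth, and $\gamma(\cdot,y)$ is the law of the trait of a mutant whose parent has trait $y$. We assume that
\begin{equation}\label{hyp}
\gamma\ge0\text{ is bounded and Lipschitz on }I\times I,\qquad\int_I\gamma(x,y)\,dx=1,\qquad\gamma_0:=\gamma(0,0)>0 .
\end{equation}
The kernel need not be symmetric or everywhere positive. The case $\gamma(x,y)=\gamma(x)$ is the \emph{house of cards} model of Kingman \cite{Kingman}.

For small $\e$, the equilibrium is close to a Cauchy distribution: see \cite{BB,Burger} for the house of cards and \cite{CCDR13} for more general models. The time-dependent problem was studied by Calsina, Cuadrado, Desvillettes and Raoul \cite{CCDR} for the house of cards. Their first theorem bounds the $L^1$ distance to equilibrium by $C\e^{-C/\e^2}e^{-\alpha_\e t/2}$, where $\alpha_\e\sim(\pi\gamma_0\e)^2$ is the spectral gap. This gives the Cauchy profile for $t\gg\e^{-4}\ln(1/\e)$. Their second theorem bounds the distance to a Gaussian profile by $C(t^{-1/2}+\e t^{3/2}e^{C\e t})$, which is small for $1\ll t\ll\e^{-2/3}$.

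Cloez and Gabriel \cite{CG} later analysed the house of cards model with a general fitness and a fixed mutation rate. Their Theorem 1.1 gives the optimal decay $e^{-\alpha_\e t}$, with constant $1$, for the linear equation in the $L^1$ norm with weight $(\alpha_\e+x^2)^{-1}$. On a bounded interval, removing this weight costs only a power of $\e$, so their estimate already leads to the Cauchy profile for $t\gg\e^{-2}\ln(1/\e)$. For convolution kernels, spectral gaps and convergence to equilibrium are studied in \cite{AGK,FGM}. In the different regime where the equilibrium has an atom, the shape of the concentrating part and its dependence on the initial datum are found in \cite{DM,BDM}. We know of no earlier description of the passage from the Gaussian to the Cauchy profile, even for the house of cards.

We describe this passage informally in Subsection \ref{ss:informal} and state the results in Subsection \ref{ss:statements}. Section \ref{s:2} treats integrable initial data, and Section \ref{s:3} treats the transition profile.

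\subsection{Asymptotic regimes of the model}\label{ss:informal}

Set $\delta=\pi\gamma_0\e$. The two known profiles are
\[
\Gamma_1(t,x)=\sqrt{\frac t\pi}\,e^{-tx^2},\qquad\Gamma_2(\e,x)=\frac{\delta}{\pi(\delta^2+x^2)} .
\]
Their widths agree when $t=\delta^{-2}$, which suggests the variables $\tau=\delta^2t$ and $y=x/\delta$. Up to a factor depending only on time, the formal limit of \eqref{model} in these variables is
\[
\partial_\tau W=-y^2W+\frac1\pi\int_\R W(\tau,y')\,dy',\qquad W(0,\cdot)=1 .
\]
This equation is solved by
\begin{equation}\label{W}
W(\tau,y)=e^{-\tau y^2}+\int_0^\tau k(s)e^{-(\tau-s)y^2}ds,\qquad k(\tau)=\frac1{\sqrt{\pi\tau}}+e^\tau\big(1+\erf\sqrt\tau\big).
\end{equation}
Indeed, the Laplace transforms in $\tau$ are
\begin{equation}\label{What}
\hat k(p)=\frac1{\sqrt p-1},\qquad\hat W(p,y)=\frac{\sqrt p}{(\sqrt p-1)(p+y^2)},
\end{equation}
so that $\int_\R W(\tau,y)\,dy=\pi k(\tau)$. We define the \emph{transition profile} by
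\[
\Phi(\tau,y)=\frac{W(\tau,y)}{\pi k(\tau)},\qquad\Gamma(t,\e,x)=\frac1\delta\,\Phi\Big(\delta^2t,\frac x\delta\Big).
\]
When $f_0$ is regular and $f_0(0)>0$, the population goes through three phases.
\begin{itemize}
\item \emph{Gaussian phase, $1\ll t\ll\e^{-2}$.} The density is close to $\Gamma_1$, and mutations cause a correction of size $\e\sqrt t$.
\item \emph{Transition, $t$ of order $\e^{-2}$.} The density is close to $\Gamma$, which is neither Gaussian nor Cauchy.
\item \emph{Cauchy phase, $t\gg\e^{-2}$.} The density is close to $\Gamma_2$.
\end{itemize}
These phases concern the bulk of the population. We will see that the tails settle much earlier, as soon as $t\gg\ln(1/\e)$.

\subsection{Precise statements}\label{ss:statements}

Functions on $I$ are extended by zero, and $\|\cdot\|$ is the norm of $L^1(\R)$. We write
\[
\eta=\e\ln(1/\e).
\]
A nonnegative $f_0\in L^1(I)$ is called \emph{admissible} if $K^nf_0(0)>0$ for some $n\ge1$, that is, if finitely many mutations can produce the optimal trait. We denote by $n$ the least such integer. This condition is necessary: without it, $f(t,\cdot)$ vanishes on a fixed neighbourhood of $0$ for all $t$ and $\e$ (see Subsection \ref{ss:linear}). If
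\begin{equation}\label{pos}
\inf_{y\in I}\gamma(0,y)>0,
\end{equation}
as for the house of cards, then every nonzero $f_0\ge0$ is admissible and $n=1$. Unless we say otherwise, the positive constants $c,C$ and the meaning of ``$\e$ small'' depend on $I,\gamma,f_0$ only.

\begin{theorem}\label{thm1}
Assume \eqref{hyp}. For $\e$ small, the operator $1-\e-x^2+\e K$ has an eigenvalue $\lambda_\e=1-\e+\alpha_\e$ with $\alpha_\e=\delta^2(1+O(\eta))$, and an associated eigenvector $\psi_\e$ which is a probability density, with the following properties.
\begin{itemize}
\item[a)] For every admissible $f_0$, for $\e$ small and all $t\ge0$,
\[
\|f(t)-\lambda_\e\psi_\e\|\le Ce^{-\alpha_\e t}.
\]
\item[b)] If \eqref{pos} holds, then for $\e$ small and all $t\ge0$,
\[
c\,e^{-\alpha_\e t}\le\sup_{f_0}\Big\|\frac{f(t)}{\I(t)}-\psi_\e\Big\|\le Ce^{-\alpha_\e t},
\]
where the supremum is over all nonzero $f_0\ge0$ in $L^1(I)$. The lower bound holds without \eqref{pos}, even if the supremum is restricted to admissible data.
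\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
For every admissible $f_0$, for $\e$ small and all $t\ge0$,
\[
\|f(t)-\Gamma_2(\e,\cdot)\|\le C\big(e^{-\delta^2t}+\eta\big).
\]
\end{corollary}

For the house of cards, the exponent in Theorem \ref{thm1} is that of \cite{CG}; what we add in that case is the uniformity in $\e$ and $f_0$ in the unweighted norm. The next theorem describes the solution before it reaches equilibrium. Define
\begin{equation}\label{dyson}
u_0(t)=e^{-tx^2}f_0,\qquad u_j(t)=\e\int_0^te^{-(t-s)x^2}Ku_{j-1}(s)\,ds ,
\end{equation}
so that $u_j$ accounts for the lineages with exactly $j$ mutations. Let $U(t,x)=W(\alpha_\e t,x/\sqrt{\alpha_\e})$ and
\begin{equation}\label{v}
v(t,x)=\sum_{j<n}u_j(t,x)+\e\int_0^tU(t-s,x)\,Ku_{n-1}(s,x)\,ds .
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{hyp} and let $f_0$ be admissible. For $\e$ small,
\[
\sup_{t\ge0}\Big\|\frac{f(t)}{\I(t)}-\frac{v(t)}{\|v(t)\|}\Big\|\le C\eta .
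\]
Under \eqref{pos}, the constant and the range of $\e$ do not depend on $f_0$.
\end{theorem}

With some regularity at the optimal trait, the dependence on the initial datum disappears.

\begin{theorem}\label{thm3}
Assume \eqref{hyp}. Let $f_0$ be admissible and bounded, with $|f_0(x)-f_0(0)|\le L|x|$ for some $L$.
\begin{itemize}
\item[a)] If $f_0(0)>0$, then for $\e$ small and all $t>0$,
\[
\|f(t)-\Gamma(t,\e,\cdot)\|\le C\big(t^{-1/2}+\eta\big).
\]
\item[b)] Whether or not $f_0(0)>0$, for every $\tau_0>0$,
\[
\lim_{\e\to0}\ \sup_{t\ge\tau_0\e^{-2}}\|f(t)-\Gamma(t,\e,\cdot)\|=0 .
\]
\end{itemize}
\end{theorem}

Neither error term in a) can be improved, and b) fails for H\"older continuous data; see Subsection \ref{ss:opt}.

\begin{corollary}\label{cor2}
Under the assumptions of Theorem \ref{thm3} a), set $\tau=\delta^2t$ and $\zeta=t^{-1/2}+\eta$. For $\e$ small and all $t>0$,
\begin{align*}
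c\min(1,\sqrt\tau)-C\zeta&\le\|f(t)-\Gamma_1(t,\cdot)\|\le C\min(1,\sqrt\tau)+C\zeta,\\
c\,\frac{e^{-\tau}}{1+\tau}-C\zeta&\le\|f(t)-\Gamma_2(\e,\cdot)\|\le C\frac{e^{-\tau}}{1+\tau}+C\zeta .
\end{align*}
Thus, as $\e\to0$ and $t\to\infty$, the first distance tends to $0$ if and only if $\e^2t\to0$, and the second if and only if $\e^2t\to\infty$. Moreover, for each fixed $x\in I\setminus\{0\}$,
\begin{equation}\label{tail}
\frac{f(t,x)}\e\longrightarrow\frac{\gamma(x,0)}{x^2}\qquad\text{as }\e\to0\text{ and }\frac t{\ln(1/\e)}\to\infty .
\end{equation}
\end{corollary}

As in \cite{CCDR}, we reduce \eqref{model} to a linear equation and use the Laplace transform. We split $\gamma$ into a rank one kernel and a remainder that vanishes on both axes. This is modelled on the treatment of weakly coupled Schr\"odinger operators by Simon \cite{Simon}. A Hardy type inequality controls the remainder all the way to the edge of the essential spectrum, and this makes the estimates uniform in time.

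\section{Proof of Theorems \ref{thm1} and \ref{thm2} and of Corollary \ref{cor1}}\label{s:2}

We write $A\asymp B$ for $cB\le A\le CB$, and we will use several times that
\begin{equation}\label{normalize}
\Big\|\frac\phi{\|\phi\|}-\frac\chi{\|\chi\|}\Big\|\le\frac{2\|\phi-\chi\|}{\|\chi\|}.
\end{equation}

\subsection{The linear equation}\label{ss:linear}

The operator $K$ is positive and has norm $1$ on $L^1(I)$. Hence $-x^2+\e K$ generates a positive semigroup $S(t)$ of norm at most $e^{\e t}$, and $u(t):=S(t)f_0=\sum_{j\ge0}u_j(t)$. With $m(t)=\|u(t)\|$, the mild solution of \eqref{model} is
\begin{equation}\label{fu}
f(t)=\frac{e^{(1-\e)t}u(t)}{1+\int_0^te^{(1-\e)s}m(s)\,ds}.
\end{equation}
It is unique because the nonlinearity is locally Lipschitz. In particular $f/\I=u/m$. From $m(t)\le e^{\e(t-s)}m(s)$ we obtain $\I(t)\le\max(1,\|f_0\|)$ and, for $\e\le1/4$,
\begin{equation}\label{mass}
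\frac1{\I(t)}=\int_{t/2}^te^{-(1-\e)(t-s)}\frac{m(s)}{m(t)}\,ds+O\Big(\frac{(1+\|f_0\|)e^{-t/4}}{m(t)}\Big).
\end{equation}

Fix $r\in(0,1]$ such that $[-r,r]\subset I$ and $\gamma(0,y)\ge\gamma_0/2$ for $|y|\le r$. If $K^{j+1}f_0(0)=0$, then $K^jf_0$ vanishes a.e. on $[-r,r]$. So does $u_j(t)$, since $u_j(t)\le(\e t)^jK^jf_0/j!$. This proves the claim made above about data that are not admissible. For admissible data it gives, by induction in \eqref{dyson},
\begin{equation}\label{early}
\|u_j(t)\|\le\frac{(\e t)^j}{j!}e^{-r^2t}\|f_0\|\qquad(0\le j\le n-2).
\end{equation}

\subsection{Resolvent of the linear operator}

In this subsection the constants depend on $I$ and $\gamma$ only. Let
\[
\Sigma=\{p\ne0:|\arg p|<5\pi/6\},\qquad z=\sqrt p,\qquad\ell=\ln(1+1/|z|),\qquad w(x)=\min(1,|x|).
\]
Let $R_0=R_0(p)$ be the multiplication by $(p+x^2)^{-1}$. On $\Sigma$ we have $|p+x^2|\ge c(|p|+x^2)$, and therefore
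\begin{equation}\label{R0}
\|R_01\|\le\frac C{|z|},\qquad\|R_0\sqrt w\|\le C\min\big(|z|^{-1/2},|z|^{-1}\big),\qquad\|R_0w\|\le C\ell .
\end{equation}
Since $\ell$ decreases and $|z|\ell$ increases with $|z|$, we also have
\begin{equation}\label{log}
\e|z|\ell\le C\eta\,(|z|+\e).
\end{equation}

Let $X$ and $Y$ be the spaces of measurable functions on $I$ with finite norms
\[
\|h\|_X=|h(0)|+\sup_{x\ne0}\frac{|h(x)-h(0)|}{w(x)},\qquad\|g\|_Y=\sup_{x\ne0}\frac{|g(x)|}{\sqrt{w(x)}} .
\]
The suprema are taken in $\R$, after extension by zero. By \eqref{hyp}, $K$ is bounded from $L^1(I)$ to $X$. Write
\[
\gamma(x,y)=a(x)b(y)+\rho(x,y),\qquad a(x)=\frac{\gamma(x,0)}{\gamma_0},\quad b(y)=\gamma(0,y).
\]
The function $\rho$ is bounded and Lipschitz on $I\times I$, and $\rho(0,y)=\rho(x,0)=0$. Thus
\begin{equation}\label{rho}
|\rho(x,y)|\le C\min(w(x),w(y))\le C\sqrt{w(x)w(y)} .
\end{equation}
Set $Q_pg(x)=\int_I\rho(x,y)R_0g(y)\,dy$ and $\langle b,g\rangle=\int_Ibg$, so that $KR_0g=\langle b,R_0g\rangle a+Q_pg$. We have
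\[
\int_\R\frac{\min(w(x),w(y))\sqrt{w(y)}}{y^2}\,dy\le\int_{|y|<w(x)}\frac{dy}{|y|^{1/2}}+w(x)\int_{|y|>w(x)}\frac{dy}{|y|^{3/2}}=8\sqrt{w(x)} .
\]
Hence $Q_p$ is bounded on $Y$ \emph{uniformly in $p\in\Sigma$}. For $\e$ small, $T_p=(1-\e Q_p)^{-1}$ exists on $Y$, is holomorphic in $p$, and satisfies $\|T_p-1\|_{Y\to Y}\le C\e$. Define
\[
a_p=a+\e T_pQ_pa,\qquad D(p)=1-\e\langle b,R_0a_p\rangle .
\]
By \eqref{rho} and \eqref{R0}, $\|Q_pa\|_Y\le C|z|^{-1/2}$. Using \eqref{R0} again,
\begin{equation}\label{ap}
\|R_0(a_p-a)\|\le\frac{C\e}{|z|},\qquad\|R_0a_p\|\le\frac C{|z|}.
\end{equation}

\begin{lemma}\label{lem:D}
For $\e$ small there is a real number $\nu=\delta(1+O(\eta))$ such that, uniformly on $\Sigma$,
\[
D(p)=\frac{z-\nu}z\,\big(1+O(\eta)\big).
\]
\end{lemma}

\begin{proof}
Since $|ab-\gamma_0|\le Cw$ on $\R$, we have $\langle b,R_0a\rangle=\pi\gamma_0/z+O(\ell)$. By \eqref{ap} and \eqref{log}, the holomorphic function $E(z)=zD(z^2)$ satisfies
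\[
|E(z)-(z-\delta)|\le C(\e|z|\ell+\e^2)\le C\eta(|z|+\delta).
\]
By Rouch\'e's theorem, $E$ has exactly one zero $\nu$ in the disc $|z-\delta|<\delta/2$. This zero is real because $E(\bar z)=\overline{E(z)}$, and the displayed bound gives $|\nu-\delta|\le C\eta\delta$. It follows that $|E(z)/(z-\nu)-1|\le C\eta$ outside the disc. The maximum principle gives the same bound inside.
\end{proof}

From now on,
\[
\alpha=\alpha_\e:=\nu^2,\qquad P(p):=\frac{|p|+\alpha}{|p-\alpha|}\asymp\frac{|z|+\nu}{|z-\nu|}.
\]
Note that $P\ge1$. For $h\in X$ put $\tilde h=h-h(0)a$, so that $|\tilde h|\le C\|h\|_Xw$. For $p\in\Sigma\setminus\{\alpha\}$, substitution shows that the equation $g=h+\e KR_0g$ is solved by
\begin{equation}\label{g}
g=\xi a_p+T_p\tilde h,\qquad\xi=\frac{h(0)+\e\langle b,R_0T_p\tilde h\rangle}{D(p)} .
\end{equation}
We set $R(p)h=R_0g$. This is an integrable solution of $(p+x^2-\e K)\phi=h$. For real $p>\e$ there is only one such solution. Thus, if $h\in X\cap L^1(I)$, then $R(p)h$ is the holomorphic extension of the Laplace transform of $S(t)h$. Its residue at $\alpha$ is a multiple of $R_0(\alpha)a_\alpha$.

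\begin{proposition}\label{prop:R}
For $\e$ small, $h\in X$ and $p\in\Sigma\setminus\{\alpha\}$,
\begin{align}
\|R(p)h\|&\le CP(p)\Big(\frac{|h(0)|}\nu+\frac{\|\tilde h\|_Y}{|z|^{1/2}}\Big),\label{Ra}\\
\Big\|R(p)h-\frac z{z-\nu}R_0h\Big\|&\le C\eta\,\frac{P(p)}{|z|}\,\|h\|_X .\label{Rb}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{R0}, $\|R_0T_p\tilde h\|\le C|z|^{-1/2}\|\tilde h\|_Y$. Lemma \ref{lem:D} and \eqref{ap} then give
\[
\|\xi R_0a_p\|\le\frac C{|z-\nu|}\big(|h(0)|+\e|z|^{-1/2}\|\tilde h\|_Y\big).
\]
Since $|z-\nu|^{-1}\le CP/\nu$ and $\nu\asymp\e$, this proves \eqref{Ra}.

For \eqref{Rb}, assume $\|h\|_X=1$. Then $\|R_0\tilde h\|\le C\ell$ and $\|R_0(T_p-1)\tilde h\|\le C\e/|z|$. By Lemma \ref{lem:D} and \eqref{log},
\[
\Big|\xi-\frac{z\,h(0)}{z-\nu}\Big|\le\frac{C|z|}{|z-\nu|}\Big(\eta+\e\ell+\frac{\e^2}{|z|}\Big)\le C\eta P,
\]
and in particular $|\xi|\le CP$. Now
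\[
g-\frac z{z-\nu}h=\Big(\xi-\frac{z\,h(0)}{z-\nu}\Big)a+\xi(a_p-a)+(T_p-1)\tilde h-\frac\nu{z-\nu}\tilde h .
\]
After applying $R_0$, the four terms have norms at most $C\eta P/|z|$, $C\e P/|z|$, $C\e/|z|$ and $C\nu\ell/|z-\nu|$. By \eqref{log},
\begin{equation}\label{log2}
\frac{\nu\ell}{|z-\nu|}\le C\eta\frac{P(p)}{|z|},
\end{equation}
which completes the proof.
\end{proof}

The next lemma turns such bounds into estimates in time. Set $\sigma_t=\max(\alpha,1/t)$.

\begin{lemma}\label{lem:inv}
Let $\alpha>0$ be arbitrary, and define $P$ and $\sigma_t$ as above. Let $\phi$ be a continuous function from $(0,\infty)$ to a Banach space, whose Laplace transform converges absolutely for large $p$ and extends holomorphically to $\Sigma\setminus\{\alpha\}$. Assume that $\|\hat\phi(p)\|\le P(p)B(|p|)$, where $B$ is nonincreasing and $B(\sigma)=O(\sigma^{-1/2})$ at infinity. Then, with an absolute constant $C$,
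\begin{equation}\label{inv1}
\|\phi(t)-e^{\alpha t}\Res_\alpha\hat\phi\|\le\frac Ct\,B\Big(\frac1{2t}\Big)\qquad(\alpha t\ge1).
\end{equation}
If in addition $\sigma^2B(\sigma)$ is nondecreasing, then
\begin{equation}\label{inv2}
\|\phi(t)\|\le Ce^{\alpha t}\sigma_tB(\sigma_t)\qquad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C_\varrho$ be the upward contour made of the rays $\{\arg p=\pm3\pi/4,\ |p|\ge\varrho\}$ and the arc $\{|p|=\varrho,\ |\arg p|\le3\pi/4\}$. For $\varrho>\alpha$,
\[
\phi(t)=\frac1{2\pi i}\int_{\mathcal C_\varrho}e^{pt}\hat\phi(p)\,dp,
\]
because both sides have the same Laplace transform, by Fubini's theorem and Cauchy's formula. If $\alpha t\le1$, take $\varrho=2/t$. Then $P\le C$ on the contour, and $\|\phi(t)\|\le Ct^{-1}B(1/t)$.

If $\alpha t\ge1$, move the contour to $\varrho=1/(2t)$. We cross $\alpha$, which is at most a simple pole, and again $P\le C$ on the new contour. This gives \eqref{inv1}. The residue has norm at most $2\alpha B(\alpha)$. Under the additional assumption, $t^{-1}B(1/(2t))\le4\alpha^2tB(\alpha)\le4e^{\alpha t}\alpha B(\alpha)$, and \eqref{inv2} follows.
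\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Define
\[
F=(KR_0(1))^{n-1}f_0,\qquad N(\sigma)=\int_I\frac{F(y)}{\sigma+y^2}\,dy,\qquad\kappa=\frac1{N(1)}\int_I\frac{b(y)^2F(y)}{1+y^2}\,dy .
\]
The function $N$ is nonincreasing and $\sigma N(\sigma)$ is nondecreasing. Since $F$ and $K^{n-1}f_0$ are positive on the same set, admissibility gives $\kappa>0$. In this subsection, the constants and the range of $\e$ depend on $f_0$ only through $n$ and a lower bound for $\kappa$. Under \eqref{pos} we have $n=1$ and $\kappa\ge\inf b^2$, so they do not depend on $f_0$ at all. We will compare all terms with
\[
\Lambda(t)=\e^ne^{\alpha t}\sqrt{\sigma_t}\,N(\sigma_t).
\]

\emph{Upper bound on the error.} We have $\hat u_j(p)=\e^jR_0(KR_0)^jf_0$. For $j\le n-2$, the function $(KR_0)^jf_0$ vanishes on $[-r,r]$, and outside this interval $|p+y^2|\ge c(1+y^2)$. Therefore
\begin{equation}\label{un}
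|\hat u_{n-1}(p,y)|\le C\e^{n-1}\frac{F(y)}{|p|+y^2}\qquad(p\in\Sigma).
\end{equation}
Put $h_p=\e K\hat u_{n-1}(p)$, so that $\|h_p\|_X\le C\e^nN(|p|)$. By Duhamel's formula, $u-\sum_{j<n}u_j$ has Laplace transform $R(p)h_p$. By \eqref{What},
\begin{equation}\label{Uhat}
\hat U(p,x)=\frac z{(z-\nu)(p+x^2)},
\end{equation}
so $v-\sum_{j<n}u_j$ has Laplace transform $\frac z{z-\nu}R_0h_p$. The norm of the latter is at most $C\e^nP|z|^{-1}N(|p|)$. We use \eqref{Rb}, and then \eqref{inv2} with $B$ a multiple of $\sigma^{-1/2}N(\sigma)$, to get
\begin{equation}\label{uv}
\|u(t)-v(t)\|\le C\eta\Lambda(t),\qquad\Big\|u(t)-\sum_{j<n}u_j(t)\Big\|\le C\Lambda(t).
\end{equation}

\emph{Lower bound on the mass.} Let $t\ge1$ and $\sigma=\sigma_t\le1$. We need three estimates.

First, $W(\tau,y)\ge ce^\tau$ whenever $y^2\le\max(1,1/\tau)$. For $\tau\le1$ this follows from the first term of \eqref{W}, and for $\tau\ge1$ from the integral over $[\tau-1,\tau]$. Hence $U(t-s,x)\ge ce^{\alpha t}$ for $0\le s\le1/\sigma$ and $x^2\le\sigma$.

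Second, the Lipschitz condition gives $\gamma(x,y)\ge b(y)/2$ for $|x|\le c\,b(y)$. Hence
\[
\int_{x^2\le\sigma}\gamma(x,y)\,dx\ge c\sqrt\sigma\,b(y)^2 .
\]

Third, $\int_0^{1/\sigma}u_{n-1}(s)\,ds$ is the integral of $\e^{n-1}e^{-s_nx^2}K\cdots Ke^{-s_1x^2}f_0$ over the simplex $\{s_i\ge0,\ \sum s_i\le1/\sigma\}$. This simplex contains the cube $[0,1/(n\sigma)]^n$, and $\int_0^{1/(n\sigma)}e^{-sx^2}ds\ge(n\sigma+x^2)^{-1}$. Hence
\[
\int_0^{1/\sigma}u_{n-1}(s,y)\,ds\ge n^{-n}\e^{n-1}\frac{F(y)}{\sigma+y^2}.
\]

Inserting these estimates in \eqref{v}, we find
\[
\|v(t)\|\ge c\,\e^ne^{\alpha t}\sqrt\sigma\int_I\frac{b^2F}{\sigma+y^2}\,dy .
\]
The last integral controls the part $|y|\le r$ of $N(\sigma)$, where $b\ge\gamma_0/2$. It is also at least $\kappa N(1)$, while the part $|y|>r$ of $N(\sigma)$ is at most $CN(1)$. It is therefore at least $cN(\sigma)$. Together with \eqref{uv}, this gives, for $\e$ small,
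\begin{equation}\label{lower}
\|v(t)\|\ge c\Lambda(t),\qquad m(t)\ge c\Lambda(t)\qquad(t\ge1).
\end{equation}
For $t\ge1$, the theorem follows from \eqref{uv}, \eqref{lower} and \eqref{normalize}.

\emph{Times $t\le1$.} For $s\le1$, both $S(s)$ and the multiplication by $U(s,\cdot)$ differ from the multiplication by $e^{-sx^2}$ by $O(\e)$ in operator norm. Thus
\[
\|u(t)-v(t)\|\le C\e^2\int_0^1\|u_{n-1}(s)\|\,ds\le C\e^2\|\hat u_{n-1}(1)\|=C\e^{n+1}N(1).
\]
On the other hand $m(t)\ge e^{-\e}m(1)\ge c\,\e^nN(1)$ by \eqref{lower}. We conclude with \eqref{normalize}.\qed

\subsection{Proof of Theorem \ref{thm1}}

Let $\Lambda_0=\e^n\nu N(\alpha)$. Then $\Lambda(t)=\Lambda_0e^{\alpha t}$ for $\alpha t\ge1$, and $\Lambda_0\ge c\,\e^{n+1}N(1)$. Since $\tilde h_p=\e\int_I\rho(\cdot,y)\hat u_{n-1}(p,y)\,dy$, estimates \eqref{rho}, \eqref{Ra} and \eqref{un} yield
\[
\|\hat u_{n-1}(p)+R(p)h_p\|\le P(p)B(|p|),\qquad B(\sigma)=C\e^n\int_I\frac{\nu^{-1}+\sigma^{-1/4}\sqrt{w(y)}}{\sigma+y^2}F(y)\,dy .
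\]
For $\sigma\le\alpha\le1$ we have
\[
\frac{\sigma\nu^{-1}}{\sigma+y^2}\le\frac\nu{\alpha+y^2},\qquad\frac{\sigma^{3/4}\sqrt{w(y)}}{\sigma+y^2}\le\min\Big(1,\frac{\nu^{3/2}}{y^2}\Big)\le\frac{2\nu}{\alpha+y^2},
\]
so that $\sigma B(\sigma)\le C\Lambda_0$. We apply \eqref{inv1} to $u-\sum_{j\le n-2}u_j$. The subtracted sum is empty when $n=1$. Otherwise, by \eqref{early}, it is $O(\e^{n+1})=O(\Lambda_0)$ for $\alpha t\ge1$. We obtain
\[
\|u(t)-e^{\alpha t}\phi_\infty\|\le C\Lambda_0\qquad(\alpha t\ge1),
\]
where $\phi_\infty$ is a multiple of $R_0(\alpha)a_\alpha$. Letting $t\to\infty$ and using \eqref{lower}, we see that $\phi_\infty\ge0$ and that $c_0:=\|\phi_\infty\|\ge c\Lambda_0$.

Thus $\psi_\e:=\phi_\infty/c_0$ is the only probability density proportional to $R_0(\alpha)a_\alpha$, and it does not depend on $f_0$. Since $D(\alpha)=0$, we have $a_\alpha=\e KR_0(\alpha)a_\alpha$, that is, $(\alpha+x^2)\psi_\e=\e K\psi_\e$. So $\psi_\e$ is the announced eigenvector, and
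\begin{equation}\label{relax}
\|c_0^{-1}e^{-\alpha t}u(t)-\psi_\e\|\le Ce^{-\alpha t}\qquad(\alpha t\ge1).
\end{equation}
By \eqref{normalize}, $\|f(t)/\I(t)-\psi_\e\|\le Ce^{-\alpha t}$; for $\alpha t\le1$ this is trivial. Under \eqref{pos} none of the constants in this bound depends on $f_0$, which proves the upper bound in b).

For a), it remains to estimate $\I(t)$. As $\I$ is bounded, we may assume that $\alpha t$ is larger than any fixed constant. By \eqref{relax}, $m(s)=c_0(e^{\alpha s}+O(1))$ on $[t/2,t]$. Hence
\[
\frac{m(s)}{m(t)}=e^{-\alpha(t-s)}+O(e^{-\alpha t}),\qquad\frac{e^{-t/4}}{m(t)}\le C\e^{-n-1}e^{-1/(4\alpha)}e^{-\alpha t}\le Ce^{-\alpha t}.
\]
Now \eqref{mass} gives $1/\I(t)=1/\lambda_\e+O(e^{-\alpha t})$, and a) follows.

For the lower bound in b), let $f_0$ be a probability density supported in $[-\theta,\theta]$, with $\theta\le r$. Then $n=1$, $\kappa\ge\gamma_0^2/4$ and $N(\sigma)\le1/\sigma$. By \eqref{uv}, $m(t)\le1+C\Lambda(t)\le Ce^{\alpha t}$, with $C$ independent of $\theta$. Since $u\ge u_0$,
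\[
\Big\|\frac{f(t)}{\I(t)}-\psi_\e\Big\|\ge c\,e^{-\alpha t}e^{-t\theta^2}-\int_{-\theta}^\theta\psi_\e(x)\,dx .
\]
We conclude by letting $\theta\to0$.\qed

\subsection{Proof of Corollary \ref{cor1}}

Since $|a-1|\le Cw$ on $\R$, estimates \eqref{R0} and \eqref{ap} give $\e\|R_0(\alpha)(a_\alpha-1)\|\le C\eta$. By Lemma \ref{lem:D}, $\e\gamma_0/(\alpha+x^2)=(1+O(\eta))\Gamma_2$. Therefore $\|\e\gamma_0R_0(\alpha)a_\alpha-\Gamma_2\|\le C\eta$. Dividing by the integral, which is $1+O(\eta)$, we get $\|\psi_\e-\Gamma_2\|\le C\eta$. Finally $|\lambda_\e-1|\le C\e$ and
\[
|e^{-\alpha t}-e^{-\delta^2t}|\le C\eta\,\delta^2t\,e^{-\delta^2t/2}\le C\eta .
\]
The result now follows from Theorem \ref{thm1} a).\qed

\section{Proof of Theorem \ref{thm3} and of Corollary \ref{cor2}}\label{s:3}

\subsection{Estimates on the transition profile}

From \eqref{W} we compute $k'=k-\tau^{-3/2}/(2\sqrt\pi)$, and we have
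\begin{equation}\label{k}
k(\tau)\asymp e^\tau\max(1,\tau^{-1/2}),\qquad1-\frac1{2\tau}\le\frac{k'(\tau)}{k(\tau)}\le1 .
\end{equation}
In particular,
\[
M(t):=\|U(t)\|=\pi\nu k(\alpha t)\asymp e^{\alpha t}\sqrt{\sigma_t}.
\]

\begin{lemma}\label{lem:U}
For $\e$ small and all $t>0$,
\[
\|wU(t)\|\le C(t^{-1/2}+\eta)M(t),\qquad\Big\|\frac{U(t)}{M(t)}-\Gamma(t,\e,\cdot)\Big\|\le C\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{Uhat}, $w(U-e^{-tx^2})$ has Laplace transform $\frac\nu{z-\nu}R_0w$. By \eqref{R0}, \eqref{log2} and \eqref{inv2}, its norm is at most $C\eta M(t)$. Since $\|we^{-tx^2}\|\le1/t\le Ct^{-1/2}M(t)$, the first estimate follows.

For the second, we regard $\nu$ as a free parameter in
\[
\frac{U(t,x)}{M(t)}=\frac{e^{-tx^2}}{\pi\nu k(\nu^2t)}+\int_0^t\frac{\nu k(\nu^2s)}{\pi k(\nu^2t)}\,e^{-(t-s)x^2}ds .
\]
For $\nu=\delta$ this is $\Gamma$. By \eqref{k}, $\nu\partial_\nu\ln k(\nu^2s)=2\nu^2s+O(1)$. With $\tau=\nu^2t$, we deduce that
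\[
\Big\|\nu\partial_\nu\frac{U(t)}{M(t)}\Big\|\le\frac C{k(\tau)}\Big(\frac{1+\tau}{\sqrt\tau}+\int_0^\tau\frac{1+\tau-s}{\sqrt{\tau-s}}\,k(s)\,ds\Big)\le C .
\]
It remains to recall that $|\ln(\nu/\delta)|\le C\eta$.
\end{proof}

\begin{lemma}\label{lem:Phi}
Let $\Phi_1(\tau,y)=\sqrt{\tau/\pi}\,e^{-\tau y^2}$ and $\Phi_2(y)=1/(\pi(1+y^2))$. For all $\tau>0$, with absolute constants,
\[
\|\Phi(\tau)-\Phi_1(\tau)\|\asymp\min(1,\sqrt\tau),\qquad\|\Phi(\tau)-\Phi_2\|\asymp\frac{e^{-\tau}}{1+\tau}.
\]
\end{lemma}

\begin{proof}
Both distances are continuous in $\tau$. We begin with the second. Write $k(\tau)=2e^\tau+d(\tau)$, where
\[
d(\tau)=\frac1{\sqrt{\pi\tau}}-e^\tau(1-\erf\sqrt\tau)=\frac1\pi\int_0^\infty\frac{\sqrt s}{1+s}e^{-\tau s}ds\asymp\min(\tau^{-1/2},\tau^{-3/2}).
\]
Note that $\int_0^\infty d(\tau)\,d\tau=1$. With $W_1=W-2e^\tau/(1+y^2)$, we have
\[
\pi k\,(\Phi-\Phi_2)=W_1-\frac{d(\tau)}{1+y^2},\qquad e^{\tau y^2}W_1=-\int_\tau^\infty d(s)\,ds+\frac{2y^2}{1+y^2}+\int_0^\tau d(s)(e^{sy^2}-1)\,ds .
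\]
Let $\tau\ge1$. By \eqref{What}, we can apply \eqref{inv1} to $W$ with $\alpha=1$ and $B(\sigma)=C/(1+\sqrt\sigma)$. This gives $\|W_1(\tau)\|\le C/\tau$, and the upper bound follows. For $\tau y^2\le1$, the last identity gives
\[
e^{\tau y^2}W_1\le-c\tau^{-1/2}+Cy^2\sqrt\tau .
\]
So $W_1\le-c\tau^{-1/2}$ on an interval of length $c\tau^{-1/2}$, and the lower bound follows since $d>0$. For $\tau\le1$, the distance is positive because $\Phi(\tau,0)<\Phi_2(0)$. It tends to $2$ as $\tau\to0$, because $\Phi\to0$ pointwise. It is thus bounded below on $(0,1]$.

For the first distance, write $\Phi=\vartheta\Phi_1+\Psi$, where $\vartheta=1/(\sqrt{\pi\tau}\,k(\tau))$ and $\Psi\ge0$ comes from the integral in \eqref{W}. Let $\tau\le1$. Then $\|\Psi\|=1-\vartheta\le C\sqrt\tau$, which gives the upper bound. Since $k(s)\ge ck(\tau)$ for $s\le\tau$, we have $\Psi\ge c/y^2$ when $\tau y^2\ge1$. For $A\ge1$, therefore,
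\[
\int_{|y|>A/\sqrt\tau}(\Phi-\Phi_1)\,dy\ge\sqrt\tau\Big(\frac cA-Ce^{-A^2}\Big),
\]
and a large fixed $A$ gives the lower bound. For $\tau\ge1$, the distance is positive because $y^2\Phi\to1/\pi$ as $|y|\to\infty$. It tends to $2$ as $\tau\to\infty$, because $\Phi\to\Phi_2$. It is thus bounded below on $[1,\infty)$.
\end{proof}

\subsection{Return to the nonlinear equation}

\begin{lemma}\label{lem:back}
Let $\e$ be small, $t\ge1$, $H>0$ and $\zeta\le1/2$. Assume that $\|u(s)-HU(s)\|\le\zeta HM(s)$ for all $s\in[t/2,t]$. Then
\[
\|f(t)-\Gamma(t,\e,\cdot)\|\le C\big(\zeta+\eta+t^{-1}+H^{-1}e^{-t/5}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{normalize} and Lemma \ref{lem:U}, $\|f(t)/\I(t)-\Gamma\|\le2\zeta+C\eta$. For $s\in[t/2,t]$, \eqref{k} gives $M(s)/M(t)\le\sqrt2$ and $|\ln(M(s)/M(t))|\le(\alpha+1/t)(t-s)$. Hence
\[
\frac{m(s)}{m(t)}=1+O\big(\zeta+(\alpha+1/t)(t-s)\big),\qquad m(t)\ge\frac{cH}{\sqrt t}.
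\]
By \eqref{mass}, $1/\I(t)=1+O(\zeta+\e+t^{-1}+H^{-1}e^{-t/5})$. Since $\I$ is bounded, the same expansion holds for $\I(t)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm3}}

\emph{Part a).} We have $f_0\in X$. Estimates \eqref{Rb} and \eqref{inv2}, with $h=f_0$ and $B(\sigma)=C\eta\sigma^{-1/2}$, give $\|u(t)-f_0U(t)\|\le C\eta M(t)$. Since $|f_0-f_0(0)|\le Cw$ on $\R$, Lemma \ref{lem:U} yields
\[
\|u(t)-f_0(0)U(t)\|\le C(t^{-1/2}+\eta)M(t)\qquad(t>0).
\]
We apply Lemma \ref{lem:back} with $H=f_0(0)$ and $\zeta=C(t^{-1/2}+\eta)$. If $\zeta>1/2$ or $t<1$, the claim is trivial because $\I$ is bounded.

\smallskip
\emph{Part b).} By a), we may assume $f_0(0)=0$. We will show that the $n$-th mutations which matter all occur at times $o(\e^{-2})$, so that they act like a flat initial datum. The functions
\[
\mu(s)=\e^{1-n}\|u_{n-1}(s)\|,\qquad q(s,x)=\e^{1-n}Ku_{n-1}(s,x)
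\]
do not depend on $\e$, and $\|q(s)\|_X\le C\mu(s)$. By \eqref{un} at $p=\alpha$,
\begin{equation}\label{mu1}
\int_0^{1/\alpha}\mu(s)\,ds\le CN(\alpha).
\end{equation}
We claim that, for each fixed $\theta>0$,
\begin{equation}\label{mu2}
\omega:=\sup_{s\ge\theta/\alpha}s\mu(s)=o(N(\alpha))\qquad(\e\to0).
\end{equation}
Note first that $F\le Cw$. For $n=1$ this is our assumption. For $n\ge2$ it holds because $F\in X$ and $F(0)\le K^{n-1}f_0(0)=0$. Next,
\[
\mu(s)\le C\int_IF(y)e^{-sy^2/2}dy+Ce^{-cs}.
\]
For $n=1$ this is clear. For $n\ge2$, split the integral \eqref{dyson} defining $u_{n-1}(s)$ at $s/2$. On the second half use \eqref{early}. On the first half use $\e\int_0^\infty Ku_{n-2}(s')\,ds'\le C\e^{n-1}F$, which follows from \eqref{un} as $p\downarrow0$. These two bounds show that $s\mu(s)$ is bounded, and this proves \eqref{mu2} if $N(0^+)=\infty$. If $N(0^+)=\int_I F/y^2\,dy<\infty$, then $s\mu(s)\to0$ by dominated convergence, and \eqref{mu2} holds again.

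Since $\alpha\asymp\e^2$, it suffices to treat the times $\alpha t\ge\tau_0$, for arbitrary $\tau_0>0$. Fix $\tau_1>\tau_0$ and $0<\theta<\min(1,\tau_0/4)$, and set
\[
H=\e^n\int_0^{\theta/\alpha}q(s,0)\,ds .
\]
The constants may now depend on $\tau_0,\tau_1$, but not on $\theta$. Let $\alpha t\in[\tau_0/2,\tau_1]$, so that $\Lambda(t)\asymp\Lambda_0=\e^n\nu N(\alpha)$ and $M(t)\asymp\nu$. We examine the terms of \eqref{v}, uniformly in such $t$.
\begin{itemize}
\item The terms $u_j(t)$ with $j\le n-2$ are $o(\Lambda_0)$ by \eqref{early}. By \eqref{mu2}, $\|u_{n-1}(t)\|\le C\e^{n-1}\alpha\omega=o(\Lambda_0)$.
\item The integral over $s>\theta/\alpha$ has norm at most
\[
C\e^n\frac{\alpha\omega}\theta\int_0^tM(s)\,ds\le\frac{C\e^n\nu\omega}\theta=o(\Lambda_0).
\]
\item In the integral over $s\le\theta/\alpha$, replacing $q(s,x)$ by $q(s,0)$ costs $O(\eta\Lambda_0)$, by Lemma \ref{lem:U} and \eqref{mu1}. Replacing next $U(t-s)$ by $U(t)$ costs at most $C\varpi(\theta)\Lambda_0$, where $\varpi$ is the modulus of continuity of $W:[\tau_0/4,\tau_1]\to L^1(\R)$.
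\end{itemize}
With \eqref{uv} and \eqref{lower}, we obtain
\[
\|u(t)-HU(t)\|\le\big(o(1)+C\varpi(\theta)\big)\Lambda_0,\qquad m(t)\ge c\Lambda_0 .
\]
For $\theta$ small and then $\e$ small, it follows that $HM(t)\ge c\Lambda_0$, and so $H\ge c\,\e^n$. Lemma \ref{lem:back} now applies for $\alpha t\in[\tau_0,\tau_1]$, with $\zeta=o(1)+C\varpi(\theta)$. Letting $\e\to0$ and then $\theta\to0$, we get uniform convergence on this range.

For $\alpha t\ge\tau_1$, Corollary \ref{cor1} and Lemma \ref{lem:Phi} show that both $f(t)$ and $\Gamma$ are within $C(e^{-\tau_1/2}+\eta)$ of $\Gamma_2$, with $C$ independent of $\tau_1$. We conclude by letting $\tau_1\to\infty$.\qed

\subsection{Proof of Corollary \ref{cor2}}

The change of variable $x=\delta y$ turns the densities $\Gamma,\Gamma_1,\Gamma_2$ into $\Phi,\Phi_1,\Phi_2$. The two-sided bounds thus follow from Theorem \ref{thm3} a) and Lemma \ref{lem:Phi}.

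To prove \eqref{tail}, fix $x\ne0$ and $0<\theta<x^2$. By Theorem \ref{thm3} a) and Lemma \ref{lem:U}, $|\I(s)-1|+\|wf(s)\|\le C(s^{-1/2}+\eta)$. So there is $T$ such that, for $s\ge T$ and $\e$ small,
\[
|1-\e-\I(s)|\le\theta,\qquad|Kf(s,x)-\gamma(x,0)|\le\theta .
\]
We read \eqref{model} as a linear ordinary differential equation for $f(\cdot,x)$. The value $f(T,x)$ is bounded uniformly in $\e$, so its contribution at time $t$ is $O(e^{-(x^2-\theta)(t-T)})=o(\e)$. All limit points of $f(t,x)/\e$ therefore lie between $(\gamma(x,0)-\theta)_+/(x^2+\theta)$ and $(\gamma(x,0)+\theta)/(x^2-\theta)$. We conclude by letting $\theta\to0$.\qed

\subsection{Optimality and the role of the assumptions}\label{ss:opt}

\begin{remark}
Both error terms in Theorem \ref{thm3} a) are needed, for $\Gamma$ or for any other profile that is even in $x$. For a house of cards kernel with $\gamma'(0)\ne0$, the limit of $f(t)$ as $t\to\infty$ is $\lambda_\e\e\gamma(x)/(\alpha+x^2)$. Its odd part has norm at least $c\,\e\int_0^cx(\alpha+x^2)^{-1}dx\ge c\eta$. If $f_0'(0)\neq0$ and $t$ is large and fixed, the limit of $f(t)$ as $\e\to0$ is a multiple of $f_0e^{-tx^2}$ with mass close to $1$. Its odd part has norm at least $ct^{-1/2}$.
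\end{remark}

\begin{remark}
In Theorem \ref{thm3} b), the Lipschitz condition cannot be replaced by a H\"older condition. Let $f_0(x)=|x|^\beta$ near $0$, with $0<\beta<1$. For $1\le t\le1/\alpha$ we have $\|u_0(t)\|\asymp t^{-(1+\beta)/2}$ and $\Lambda(t)\asymp\e t^{-\beta/2}$. By \eqref{uv}, at $t=\tau\delta^{-2}$ with $\tau$ small, $f/\I$ is within $C\sqrt\tau+o(1)$ of the probability density proportional to $|x|^\beta e^{-tx^2}$. That density is at a fixed positive distance from $\Gamma_1$, whereas $\|\Gamma-\Gamma_1\|\le C\sqrt\tau$. Such data are still described by Theorem \ref{thm2}. A similar memory of the initial datum was found for condensation in \cite{BDM}.
\end{remark}

\begin{remark}
The Gaussian estimate of \cite{CCDR} uses only the boundedness of $\gamma$, and so does the upper bound
\[
\|f(t)-\Gamma_1(t,\cdot)\|\le C\big(t^{-1/2}+\e\sqrt t\big)
\]
for the data of Theorem \ref{thm3} a). Indeed, let $\bar\delta=\pi\e\|\gamma\|_\infty$. Comparing \eqref{dyson} term by term with the series for a constant kernel and a constant datum on $\R$, we get
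\[
0\le u-u_0\le\|f_0\|_\infty\big(W(\bar\delta^2t,x/\bar\delta)-e^{-tx^2}\big).
\]
The right-hand side has norm at most $2\pi\bar\delta e^{\bar\delta^2t}\|f_0\|_\infty$. Hence $\|u(t)-f_0(0)e^{-tx^2}\|\le C(\e+1/t)$ for $t\le\e^{-2}$, and the bound follows from \eqref{normalize} and \eqref{mass}. For $t\ge\e^{-2}$ it is trivial.

In the first arXiv version of \cite{CCDR}, the Gaussian profile carries the factor $f_0(x)/f_0(0)$, which changes it by $O(t^{-1/2})$ in $L^1$. Its normalizing constant $\int_Ie^{-y^2}dy$ should be read as $\sqrt\pi$ when $I\ne\R$.
\end{remark}

\end{document}
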